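\documentclass[12pt,oneside]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
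\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}

\title{Zeros of Matrix Polynomials and Stable Splittings of
Loop Spaces of Stiefel Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitchell and Richter showed that $\Omega\SU_n$ is stably a wedge of Thom spaces, and Arone extended this to the loop space of every complex Stiefel manifold $\U(V;W)$ with $W\ne0$. Crabb conjectured that the splitting is equivariant. Tynan treated the group $\ZZ/2$ acting by complex conjugation, again for $W\neq0$.

We prove the splitting in the genuine equivariant stable category for the whole group $(\U(V)\times\U(W))\rtimes\ZZ/2$, and hence for every compact Lie group, with no hypothesis on $V$ or $W$. The splitting maps count zeros of matrix polynomials. The same maps split the free loop space of $\U(V;W)$, compatibly with rotation of loops. They can also be constructed algebraically. We deduce a stable motivic splitting of the $\Gm$-loop space of a Stiefel variety over any perfect field, and of $\Omega_\Gm\SL_n$ over $\ZZ$.
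\end{abstract}

\tableofcontents

\chapter{Introduction}

We study the Stiefel manifold $\U(V;W)$ of linear isometries $V\to V\oplus W$, where $V$ and $W$ are finite dimensional Hermitian spaces and the base point is the inclusion $\iota$. The group $(\U(V)\times\U(W))\rtimes\ZZ/2$ acts on its loop space, with $\ZZ/2$ conjugating both the matrices and the circle. Inside $\Omega\U(V;W)$ lies the Mitchell--Richter filtration $S^k(V;W)$ \cite{Mitchell,Crabb}. Its quotients are Thom spaces $S_k(V)^{\hom(\tau,W)}$, where $S_k(V)$ is a projective variety with a tautological bundle $\tau$ of rank $k$.

This filtration splits stably, by work of Mitchell and Richter when $\dim W=1$ (see \cite{CM}) and of Arone \cite{Arone} in general. Crabb \cite{Crabb} gave an equivariant form of Miller's splitting \cite{Miller} of $\U(V;W)$, and conjectured an equivariant splitting for the loops; see the account in \cite{Tynan}. Miller's splitting now has a global form as well \cite{Schwede}, but less is known after looping. Crabb and Mitchell \cite{CM} split the fixed point spaces $\Omega(\SU_n/\SO_n)$ and $\Omega(\SU_{2n}/\Sp_n)$. Tynan \cite{Tynan} obtained the $\ZZ/2$-equivariant splitting for all $W\ne0$ from an equivariant Weiss calculus, a theory since developed for finite groups in \cite{Taggart,BhHu}.

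We shall not use functor calculus. Consider matrix polynomials $\gamma(z)\colon V\to V\oplus W$ that are injective for $|z|=1$. The zeros of $\gamma$ in the unit disc form a $\CC[z]$-module of finite length, and we filter by this length. Counting the submodules of length $k$ gives a stable map $j_k$ from the \emph{whole} space of polynomials to the $k$th filtration quotient. These maps respect every symmetry, and they split the Mitchell--Richter filtration equivariantly.

The loop space needs a second idea, because the filtration need not exhaust it equivariantly. For instance, let $V=W=\CC$ and let the circle act on $W$ alone. The fixed points of the loop space are equivalent to $\ZZ$, and the filtration sees only the nonnegative integers. In general the loop space is a telescope, formed by multiplying repeatedly by a scalar polynomial. We show that this multiplication is triangular with respect to the $j_k$, so that the telescope has the same summands, included in a different way. The result (Theorem \ref{based}) is an equivalence
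$$\Sigma^\infty_+\Omega\U(V;W)\simeq\bigvee_{k\ge0}\Sigma^\infty S_k(V)^{\hom(\tau,W)}$$
of genuine $(\U(V)\times\U(W))\rtimes\ZZ/2$-spectra, for all $V$ and $W$, including $W=0$.

Moving the base point from the boundary of the disc to its center gives a splitting of the free loop space (Theorem \ref{free}). For $W\ne0$ it is realized by a map that commutes with rotation of loops (Corollary \ref{rotation}). This extends the splitting of Carlsson and Cohen \cite{CC} from odd spheres to all complex Stiefel manifolds. For $\SU_n$, the existence of such a splitting can also be deduced from the multiplicative splitting of Hahn and Yuan \cite{HY}.

Both \cite{Tynan} and \cite{HY} ask about motivic analogues. Bachmann \cite{Bachmann} identified $\Omega_\Gm\SL_n$ with the affine Grassmannian, its motive is computed in \cite{Bachmann,BaHop}, and Kleen \cite{Kleen} split $B\GL_n$. We prove (Theorem \ref{motivic}) that for $W\ne0$
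$$\Sigma^\infty_+\Omega_\Gm\bigl(\GL(V\oplus W)/\GL(W)\bigr)\simeq\bigvee_{k\ge0}\Sigma^\infty Q_k(V)^{\hom(\tau,W)}$$
in the stable motivic category of any perfect field, where $Q_k(V)$ is a Quot scheme of the affine line. When $W$ has rank one this holds over $\ZZ$.

Several of the ingredients are classical. Approximating loop spaces by polynomials and filtering by common zeros goes back to Segal \cite{Segal} and Vassiliev \cite{Vassiliev}. The counting construction is a form of Dold's transfer \cite{Dold,CJ}, and transfers also underlie the splittings in \cite{CM,Kleen}. The stratification in Chapter 4 is that of Bia\l ynicki-Birula for the action that scales $W$. We claim no novelty for the equivariant splitting of the filtration when $\dim W=1$.

\chapter{Counting Zeros Equivariantly}

\section{Spaces of Finite Modules}

Let $G$ be a compact Lie group acting on $\CC$ through a homomorphism $\rho\colon G\to\Or(2)$. Suppose that $G$ acts on $V$ and $W$ by isometries, with $g$ linear when $\rho(g)$ is a rotation and conjugate linear otherwise. Put $E=V\oplus W$ and $n=\dim V$. On $\hom(V,E)$-valued functions, $G$ acts by $(g\gamma)(z)=g\,\gamma(\rho(g)^{-1}z)\,g^{-1}$.

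We fix a point $p\in\{0,1\}$ that is fixed by $G$. The case $p=1$, where $G$ acts on $\CC$ only by conjugation, will give based loops. The case $p=0$ will give free loops. Let $D$ be the open unit disc and $D_p=D-\{p\}$.

A $G$-equivalence of spaces is a map that is a weak equivalence on the fixed points of every closed subgroup. All $G$-spectra are genuine, and we often omit $\Sigma^\infty$. We write $X/A$ for the mapping cone of $A_+\to X_+$, and $X^\xi$ for the Thom spectrum of a virtual bundle.

\begin{defn}
A \emph{module of length $k$ in $V$} is a triple $(M,T,e)$, where $M$ is a $k$-dimensional vector space, $T\in\End(M)$, and $e\colon M\to V$ is a linear map such that $e,eT,\dots,eT^{k-1}$ have no common kernel. For $A\subseteq\CC$, let $Q_k(V,A)$ be the space of isomorphism classes of such triples with the eigenvalues of $T$ in $A$. Let $\tau$ be the bundle with fiber $M$. We set
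$$S_k(V)=Q_k(V,\{0\}),\qquad Q_k=Q_k(V,D_p).$$
\end{defn}

Dually, such a triple is a length $k$ quotient of $V^*[z]$. So $Q_k(V,\CC)$ is a Quot scheme of the affine line. It is open in the smooth projective Quot scheme of $\PP^1$, and the characteristic polynomial of $T$ defines a proper map $Q_k(V,\CC)\to\CC^k$.

If $\rho(g)z=\lambda z$, then $g$ sends $(M,T,e)$ to $(M,\lambda T,ge)$. If $\rho(g)z=\lambda\bar z$, we use the same formula with $M$ replaced by its conjugate. This makes $Q_k$ a $G$-manifold and $\tau$ a $G$-bundle. Our summands will be
$$\Theta_k=Q_k^{\hom(\tau,E)-TQ_k}.$$

\begin{lem}\label{summands}
We have $\Theta_k\simeq Q_k^{\hom(\tau,W)}$. This is $G$-equivalent to $S_k(V)^{\hom(\tau,W)}$ if $p=1$, and to $Q_k(V,\CC^\times)^{\hom(\tau,W)}$ if $p=0$.
\end{lem}

\begin{proof}
The manifold $Q_k$ is the quotient of an open set of pairs $(T,e)$ by a free action of $\GL_k$. Since $T-p$ is invertible, $X\mapsto(T-p)X$ identifies $\End(\tau)$ equivariantly with the bundle of variations of $T$. Hence $TQ_k\oplus\End(\tau)\cong\End(\tau)\oplus\hom(\tau,V)$, which gives the first claim.

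Scaling $T$ by positive reals shows that the inclusions among the spaces $Q_k(V,cD)$, $c>0$, are $G$-homotopy equivalences. The same holds with $0$ removed from the discs, and letting $c\to\infty$ settles the case $p=0$. As $c\to0$, the spaces $Q_k(V,cD)$ form a neighborhood basis of $S_k(V)$, by properness. Compact semialgebraic $G$-pairs are $G$-CW pairs \cite{PS}, so $S_k(V)$ also has a basis of neighborhoods that deformation retract onto it equivariantly. Comparing the two bases settles the case $p=1$.
\end{proof}

Next we explain how a matrix function vanishes on a module. Let $I(V)$ be the space of $V$-valued meromorphic functions near $\overline D$ with poles in $D$, modulo the holomorphic ones. The map $m\mapsto e(z-T)^{-1}m$ identifies $Q_k(V,D)$ with the set of $k$-dimensional $\CC[z]$-submodules of $I(V)$. In the other direction, $T$ is multiplication by $z$ and $e$ is the sum of the residues.

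If $\gamma=\sum\gamma_jz^j$ is holomorphic near $\overline D$, with values in $\hom(V,E)$, put
$$\gamma[M]=\sum_j\gamma_j\,eT^j=\frac1{2\pi i}\oint\gamma(z)\,e(z-T)^{-1}dz\ \in\hom(M,E),$$
and let $K(\gamma)$ be the kernel of $\gamma\colon I(V)\to I(E)$. In $I(E)$ we have
\begin{equation}\label{evaluation}
\gamma(z)\,e(z-T)^{-1}=\gamma[M]\,(z-T)^{-1},
\end{equation}
so $\gamma[M]=0$ if and only if $M\subseteq K(\gamma)$. If $\gamma$ is injective on the circle, the Smith normal form shows that $K(\gamma)$ is finite dimensional. Its eigenvalues are exactly the points of $D$ where $\gamma$ is not injective.

Every module is of the form $K(\gamma)$. Give $M\in Q_k$ the inner product $\sum_{j\ge0}\langle eT^jm,eT^jm'\rangle$, so that $T^*T+e^*e=1$, and define
\begin{equation}\label{blaschke}
b_M(z)=1+(z-p)\,e\,(p-T)^{-1}(1-zT^*)^{-1}e^*\ \in\End(V).
\end{equation}
This is the usual formula for a matrix Blaschke product (compare \cite{BGR}). It depends smoothly and equivariantly on $M$, and $b_M(p)=1$.

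\begin{lem}\label{division}
We have $K(b_M)=M$, and $\det b_M$ vanishes only at the eigenvalues of $T$. If $\gamma[M]=0$, then $\gamma'=\gamma b_M^{-1}$ is holomorphic near $\overline D$ and $K(\gamma)/M\cong K(\gamma')$. If $p=1$, then $b_M$ is unitary on the circle.
\end{lem}

\begin{proof}
Since $\sum T^{*j}e^*eT^j=1$, we get $b_M[M]=e+e(p-T)^{-1}(T-p)=0$. Write $b_M=1+eXe^*$, so that $\det b_M=\det(1+Xe^*e)$. The identity
$$(1-zT^*)(p-T)+(z-p)(1-T^*T)=(1-pT^*)(z-T)$$
then gives
$$\det b_M(z)=\frac{\det(1-pT^*)\det(z-T)}{\det(1-zT^*)\det(p-T)}.$$
So $K(b_M)$ has dimension $k$, and equals $M$.

For $v\in V$, the class of $b_M^{-1}v$ lies in $K(b_M)=M$. Thus $\gamma b_M^{-1}v$ is holomorphic when $\gamma[M]=0$. The formula for $K(\gamma')$ holds because $b_M$ is surjective on $I(V)$. Finally, if $p=1$, $|z|=1$ and $z\ne1$, expanding gives $X^{-1}+(X^*)^{-1}=T^*T-1=-e^*e$. This implies $b_Mb_M^*=1$.
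\end{proof}

\section{The Index of a Section}\label{index}

Let $Q$ be a $G$-manifold, embedded as a bounded submanifold of a representation $\cR$, with open tubular neighborhood $\nu$. Such an embedding exists for $Q_k$, which is open in a compact $G$-manifold. Let $\xi$ be a $G$-bundle on $Q$ and $B$ a locally compact metrizable $G$-space. Suppose that $s$ is an equivariant section of $\xi$ over $B\times Q$ whose zero set $Z$ is proper over $B$. Then $Z$ is closed in $B\times\cR$. Choosing a closed ball $\cR_0\supset Q$ about the origin, we have maps
$$B_+\wedge S^\cR\simeq\frac{B\times\cR}{B\times(\cR-\cR_0)}\to\frac{B\times\cR}{B\times\cR-Z}\xleftarrow{\ \simeq\ }\frac{B\times\nu}{B\times\nu-Z}\to\frac{\nu\oplus\xi}{\nu\oplus\xi-Q}.$$
The backward map is excision, and the last map is $(b,q,v)\mapsto(q,v,s(b,q))$. Desuspending gives the \emph{index}
$$j(s)\colon B_+\to Q^{\xi-TQ}.$$
It factors canonically through $B/B'$ if there are no zeros over $B'$. We use the following standard properties; compare \cite{Dold,CJ}.

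\begin{enumerate}
\item The index is natural in $B$ and in isomorphisms of $\xi$. In particular it is invariant under homotopies with proper zero set.
\item If $Z$ lies over a finite disjoint union of invariant open subsets of $Q$, then $j(s)$ is the sum of the indices formed with these subsets.
\item The index of an external direct sum of sections is the smash product of their indices.
\item Let $B$ be the total space of a $G$-bundle $N\to Y$. Suppose that $Z=\{(0_y,f(y))\}$ for a $G$-map $f\colon Y\to Q$. Suppose also that $s$ has a continuous derivative along the fibers of $N\times Q\to Y$, which gives an isomorphism $N\oplus f^*TQ\cong f^*\xi$ along $Z$. Then $j(s)\colon Y^N\to Q^{\xi-TQ}$ is the map of Thom spectra induced by $f$ and this isomorphism.
\end{enumerate}

The first three are immediate from the construction. For the fourth, the middle terms are the Thom space of $N\oplus\cR$ over $Y$. By excision only the germ of the last map along $Z$ matters, and rescaling deforms this germ equivariantly to its derivative.

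The next lemma holds for both $G$-spectra and motivic spectra.

\begin{lem}\label{criterion}
Let $*=X_{-1}\to X_0\to X_1\to\cdots$ have homotopy colimit $X$. Suppose that there are maps $j_k\colon X\to\Theta_k$ such that $j_k|X_k$ factors through an equivalence $X_k/X_{k-1}\to\Theta_k$. Then
$$j_{\le k}=(j_0,\dots,j_k)\colon X_k\to\bigvee_{i\le k}\Theta_i$$
is an equivalence, each $X_{k-1}\to X_k$ is split injective, and $X\simeq\bigvee_k\Theta_k$.
\end{lem}

\begin{proof}
The first claim follows by induction from the five lemma. Then $j_{\le k-1}$ provides a retraction of $X_k$ onto $X_{k-1}$. A telescope of split injections is the wedge of their cofibers.
\end{proof}

\chapter{Polynomial Loops}

\section{The Filtration by Zeros}

\begin{defn}
Let $P^d$ be the space of $\hom(V,E)$-valued polynomials $\gamma$ of degree at most $d$ that are injective on the unit circle and satisfy $\gamma(p)=\iota$. Let $P=\bigcup_dP^d$, with the colimit topology. We set
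\begin{align*}
F_k&=\{\gamma\in P\mid\dim K(\gamma)\le k\},\\
Z_k&=\{(\gamma,M)\in P\times Q_k\mid\gamma[M]=0\},\\
Y_k&=\{(\gamma,M)\in P\times Q_k\mid K(\gamma)=M\}.
\end{align*}
A superscript $d$ denotes the part lying over $P^d$.
\end{defn}

Note that $P^d$ is open in an affine space, and that $Y_k$ is the part of $Z_k$ over $F_k$.

\begin{lem}\label{strata}
The projection $Z_k^d\to P^d$ is proper, and $F_k^d$ is open. If $K(\gamma)=M$, then $M'\mapsto\gamma[M']$ has injective derivative at $M$. For $d\ge k$, the section $\gamma[M]$ of $\hom(\tau,E)$ is transverse to zero, and $Y_k^d$ embeds as the closed submanifold $F_k^d-F_{k-1}^d$ of $F_k^d$.
\end{lem}

\begin{proof}
As $\gamma$ ranges over a compact set, the points of $\overline D$ where it fails to be injective form a compact subset of $D_p$. Since the characteristic polynomial map is proper, so is $Z_k^d\to P^d$. A finite module has submodules of every smaller length, so the image of $Z_{k+1}^d$ is the complement of $F_k^d$. Hence $F_k^d$ is open.

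Let $(T_t,e_t)$ be a path of module structures on $M=K(\gamma)$ along which $\gamma[\,\cdot\,]$ has derivative zero at $t=0$. Put $\phi_t=e_t(z-T_t)^{-1}$. Differentiating \eqref{evaluation} shows that $\dot\phi$ takes values in $K(\gamma)$, so $\dot\phi=\phi_0X$ for some $X\in\End(M)$. Changing basis by $\exp(-tX)$, we may assume that $\dot\phi=0$. Then every $e_tT_t^j$ has derivative zero. So $\dot e=0$ and $eT^j\dot T=0$ for all $j$, whence $\dot T=0$.

Now write $\gamma=c+(z-p)\beta$ with $c$ constant. Then $\gamma[M]=ce+\beta[M](T-p)$. Since $e,\dots,eT^{k-1}$ have no common kernel, the linear map
\begin{equation}\label{interpolation}
\lambda_M(\gamma)=(\gamma(p),\gamma[M])\in\hom(V,E)\oplus\hom(M,E)
\end{equation}
is surjective on polynomials of degree at most $k$. This proves transversality. So $Y_k^d$ is a manifold, and we have shown that $Y_k^d\to F_k^d$ is a proper injective immersion.
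\end{proof}

\begin{lem}\label{contract}
The projection $Y_k\to Q_k$ is a $G$-equivalence.
\end{lem}

\begin{proof}
Fix a closed subgroup $H$. Let $y\mapsto M_y$ be a map from a closed unit ball to $Q_k^H$, and let $x\mapsto\gamma_x$ be a lift to $Y_k^H$ over the boundary sphere, which may be empty. We must extend the lift. Put $\gamma_x'=\gamma_xb_{M_x}^{-1}$, which is injective on $\overline D$ by Lemma \ref{division}. For $y=tx$ with $0\le t\le1$, define
$$\gamma_y'(z)=\gamma_x'(p+t(z-p)),\qquad\tilde\gamma_y=\gamma_y'\,b_{M_y},$$
with $\gamma_0'=\iota$ at the center. These functions are $H$-fixed, continuous in $y$, and holomorphic on a common disc of radius greater than $1$. They satisfy all the required conditions, except that they need not be polynomials.

Let $\pi_d$ be Taylor truncation in degree $d$. Let $\kappa_M$ be a right inverse of \eqref{interpolation} with values in polynomials of degree at most $k$, chosen continuously and equivariantly in $M$. Set
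$$\gamma_y=\pi_d\tilde\gamma_y+\kappa_{M_y}\lambda_{M_y}(\tilde\gamma_y-\pi_d\tilde\gamma_y).$$
Then $\gamma_y(p)=\iota$ and $\gamma_y[M_y]=0$, and for large $d$ this agrees with the given lift on the boundary. As $d\to\infty$, the holomorphic functions $\gamma_yb_{M_y}^{-1}$ converge to $\gamma_y'$ on the circle, uniformly in $z$ and $y$. By the maximum principle they converge uniformly on $\overline D$. For large $d$ they are therefore injective on $\overline D$, and so $K(\gamma_y)=M_y$.
\end{proof}

\section{The Splitting Maps}

\begin{defn}
Let $j_k\colon P_+\to\Theta_k$ be the index of the section $(\gamma,M)\mapsto\gamma[M]$. The construction in Section \ref{index} is strictly natural in $P^d$, so it passes to the union.
\end{defn}

\begin{prop}\label{graded}
The map $j_k$ induces a stable $G$-equivalence $F_k/F_{k-1}\to\Theta_k$. Consequently $j_{\le k}\colon(F_k)_+\to\bigvee_{i\le k}\Theta_i$ is a stable $G$-equivalence, and $P_+\simeq\bigvee_k\Theta_k$.
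\end{prop}

\begin{proof}
The section has no zeros over $F_{k-1}$. For $d\ge k$, let $N$ be the normal bundle of $Y_k^d$ in $F_k^d$, so that $F_k^d/F_{k-1}^d\simeq(Y_k^d)^N$. By Lemma \ref{strata}, the derivative of the section identifies $N$ with the cokernel of an injection $TQ_k\to\hom(\tau,E)$, compatibly in $d$. By property (4) of the index, $j_k$ is the resulting map of Thom spectra over $Y_k^d\to Q_k$. It becomes an equivalence as $d\to\infty$, by Lemma \ref{contract}. Now apply Lemma \ref{criterion}.
\end{proof}

We compare this with the classical filtration, taking $p=1$. For $L\in S_i(E)$, the function $b_L$ is the based polynomial loop in $\U(E)$ with $K(b_L)=L$. The Mitchell--Richter space $S^k(V;W)$ consists of the restrictions $b_L|_V$ with $L\in S_i(E)$ and $i\le k$. It is a compact semialgebraic $G$-set. We recall from \cite{Crabb} (see also \cite[\S4.5]{Tynan}) that
\begin{equation}\label{cell}
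((M,T,e),x)\longmapsto b_{(M,T,e\oplus x)}|_V
\end{equation}
is a homeomorphism from the bundle $\hom(\tau,W)$ over $S_k(V)$ onto $S^k(V;W)-S^{k-1}(V;W)$. Since $K(b_L|_V)=L\cap I(V)$, we have $S^k(V;W)\subset F_k$.

\begin{prop}\label{MR}
The map $j_k$ induces a stable $G$-equivalence $S^k(V;W)/S^{k-1}(V;W)\to\Theta_k$.
\end{prop}

\begin{proof}
The source is the Thom space of the bundle in \eqref{cell}. The only zeros $(\gamma,M')$ of our section over $S^k(V;W)$ are those with $x=0$ and $M'=M$. We compute the derivative there in the variables $M'$ and $x$.

At $x=0$ the loop is $b_M$. By Lemma \ref{strata}, the derivative in $M'$ injects $T_MQ_k$ into $\hom(M,V)$. It is an isomorphism because both spaces have dimension $kn$.

Write $b$ for the loop in $\U(E)$ that appears in \eqref{cell}, in block form. Formula \eqref{blaschke} shows that $b$ is smooth in $x$ and that $b_{WW}=1+O(|x|)$. The $W$-component of the equation $b[(M,T,e\oplus x)]=0$ then reads $b_{WV}[M]=-x+O(|x|^2)$.

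The full derivative is thus block triangular and invertible. By property (4), $j_k$ is a map of Thom spectra over $S_k(V)\to Q_k$. This inclusion is a $G$-equivalence by the proof of Lemma \ref{summands}.
\end{proof}

\section{Adding Zeros Near the Base Point}

In this section we assume that $\rho(G)$ is finite, which is automatic when $p=1$. Let $r$ be the number of rotations in $\rho(G)$. If $p=1$, put $\zeta=-1$. If $p=0$, let $\zeta$ be a unit complex number, fixed by some reflection in $\rho(G)$ if there is one. For $0<\epsilon<1$, the scalar polynomials
$$w(z)=\bigl((z-p)/\zeta\bigr)^r,\qquad u_\epsilon(z)=1-w(z)/\epsilon^r$$
are fixed by $G$. We have $u_\epsilon(p)=1$, and the $r$ zeros of $u_\epsilon$ lie in $D_p$ at distance $\epsilon$ from $p$. Multiplication by $u_\epsilon$ is a $G$-map $P\to P$ that takes $F_k$ into $F_{k+rn}$. Its $G$-homotopy class does not depend on $\epsilon$. Put $u=u_{1/2}$.

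\begin{lem}\label{telescope}
The telescope of $P\xrightarrow uP\xrightarrow u\cdots$ is $G$-equivalent to $\Omega\U(V;W)$ if $p=1$, and to the free loop space $L\U(V;W)$ if $p=0$.
\end{lem}

\begin{proof}
By polar decomposition we may replace $\U(V;W)$ with the space of injective linear maps. The loop space is then an open subset $O$ of the affine Banach space of continuous maps $S^1\to\hom(V,E)$, where we require $\gamma(1)=\iota$ if $p=1$. Sending $\gamma$ in the $t$th copy of $P$ to $u^{-t}\gamma$ identifies the telescope, up to $G$-equivalence, with
$$O\cap\bigl(\iota+(z-p)\hom(V,E)[z,u^{-1}]\bigr),$$
topologized by its finite dimensional pieces.

Since $u$ has a zero in $D$, Runge's theorem shows that $z^{-1}$ lies in the closure of $\CC[z,u^{-1}]$ in $C(S^1)$. So this ring is dense, and the affine subspace above is dense as well. By averaging, the same is true on the fixed points of each closed subgroup. Finally, an open subset of a Banach space is weakly equivalent to its intersection with a dense subspace, topologized in this way \cite{Palais}: one approximates maps from polyhedra by piecewise affine maps.
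\end{proof}

The next lemma is what allows us to dispense with hypotheses on $V$ and $W$. Let $\theta_m$ be the self-equivalence of $\Theta_m$ induced by the bundle automorphism $f\mapsto-f\,w(T)$ of $\hom(\tau,E)$.

\begin{lem}\label{triangular}
Let $H\le G$ be closed and $x\in\pi_*^H(\Sigma^\infty_+P)$. If $j_i(x)=0$ for all $i<m$, then $j_m(ux)=\theta_mj_m(x)$.
\end{lem}

\begin{proof}
Lift $x$ to a relatively compact invariant open subset $C$ of some $P^d$. Choose $0<\delta<1$ such that $\|\gamma(z)-\iota\|<1$ whenever $\gamma\in C$ and $|z-p|\le\delta$. Let $A'$ and $A''$ be the parts of $D_p$ where $|z-p|>\delta$ and $|z-p|<\delta$, respectively.

The zeros in $D$ of each $\gamma\in C$ lie in $A'$. So $j_i|C$ lifts to an index
$$j_i'\colon C_+\to\Theta_i'=Q_i(V,A')^{\hom(\tau,E)-TQ_i}.$$
As $\delta\to0$, the homotopy colimit of the $\Theta_i'$ is $\Theta_i$. After shrinking $\delta$ we may therefore assume that $j_i'(x)=0$ for $i<m$. Now choose $\epsilon<\delta$, and compute with $u_\epsilon$ in place of $u$.

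The zeros in $D$ of $u_\epsilon\gamma$ lie in $A'\cup A''$, and decomposing by eigenvalues gives
$$Q_m(V,A'\cup A'')=\bigsqcup_{l=0}^mQ_{m-l}(V,A')\times Q_l(V,A'').$$
On the $l$th piece our section is
$$(\gamma,M',M'')\longmapsto\bigl(\gamma[M']\,u_\epsilon(T'),\ (u_\epsilon\gamma)[M'']\bigr).$$

We make two equivariant deformations, neither of which changes the zero set. In the second coordinate we move $\gamma$ linearly to $\iota$; it stays injective on $A''$. In the first we replace $u_\epsilon(T')$ by $t-w(T')/\epsilon^r$, let $t$ decrease from $1$ to $0$, and then rescale to $-w(T')$. These operators are invertible because $|w|>\epsilon^r$ on $A'$.

The second coordinate is now independent of $\gamma$. By properties (1)--(3) of the index, $j_mu|C$ is a sum over $l$ of maps that factor through $j_{m-l}'$, and the term with $l=0$ is $\theta_mj_m$. The other terms vanish on $x$.
\end{proof}

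\begin{cor}\label{retraction}
The composite $j_{\le k}\circ u\colon(F_k)_+\to\bigvee_{i\le k}\Theta_i$ is a stable $G$-equivalence.
\end{cor}

\begin{proof}
Identify the source with the target by Proposition \ref{graded}. By the lemma, the induced endomorphism of $\bigoplus_{i\le k}\pi_*^H\Theta_i$ is triangular, with the automorphisms $\theta_i$ on the diagonal.
\end{proof}

\chapter{Algebraic Loop Spaces of Stiefel Varieties}

\section{A Smooth Grassmannian Model}

In this chapter $\Bbbk$ is a perfect field or $\ZZ$, and $V,W$ are free $\Bbbk$-modules of ranks $n$ and $m>0$. Again $E=V\oplus W$, and we put $\St=\GL(E)/\GL(W)$. We work with presheaves of spaces on smooth affine $\Bbbk$-schemes $\operatorname{Spec}R$. The functor $\Omega_\Gm$ is the derived loop functor on pointed motivic spaces. A \emph{stable equivalence} is a map that $\Sigma^\infty_+$ sends to an equivalence in $\SH(\Bbbk)$.

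Besides homotopy purity \cite{MV}, we use the following results.

\begin{enumerate}
\item[(a)] Vector bundles on $\A^1_R$ are extended from $R$ (Lindel and Popescu; see \cite[\S5.2]{AHW1}). On smooth affine schemes, the motivic localizations of $\GL(E)$, $\SL(E)$ and $\St$ are given by the singular construction $\Sing$, and $\St\to B\GL(W)\to B\GL(E)$ is a motivic fiber sequence \cite[Theorems 2.2.5 and 2.4.2]{AHW2}.
\item[(b)] Over a perfect field, $\Omega_\Gm$ preserves $\A^1$-connectedness \cite[Theorem 6.13]{Morel}.
\item[(c)] A presheaf $X$ with a map $\xi$ to algebraic $K$-theory has a Thom spectrum $X^\xi$. This construction preserves colimits and inverts motivic equivalences \cite[\S16.2]{BH}. As $\Bbbk$ is regular, $K$-theory is itself a motivic space.
\item[(d)] If $\pi$ is smooth and projective with relative tangent bundle $\cT$, then $\pi_*\simeq\pi_\sharp\Sigma^{-\cT}$, compatibly with base change. This is due to Ayoub; see \cite[\S6]{Hoyois}.
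\end{enumerate}

Let $\Lambda(E)$ be the presheaf of groups of all $g\in\GL(E\otimes R[z^{\pm1}])$ with $g(1)=1$.

\begin{lem}\label{algloops}
If $\Bbbk$ is a perfect field or $m=1$, then $\Lambda(E)/\Lambda(W)\to\Omega_\Gm\St$ is a motivic equivalence.
\end{lem}

\begin{proof}
Evaluation at $z=1$ is a surjection of simplicial groups after applying $\Sing$, hence a fibration. So (a) gives $\Omega_\Gm\GL(E)\simeq\Sing\Lambda(E)$ on affine schemes, as observed in \cite{Bachmann}. The same argument applies to $\SL(E)$, which is $\St$ when $m=1$.

In general, the fiber sequence in (a) identifies $\Sing(\Lambda(E)/\Lambda(W))(R)$ with a union of components of $(\Omega_\Gm\St)(R)$, namely those over the base component of $(\Omega_\Gm B\GL(W))(R)$. Since $m>0$, the map $\SL(E)\to\St$ has Zariski local sections, so $\St$ is $\A^1$-connected. Over a perfect field, (b) shows that our inclusion of components is a Nisnevich local equivalence.
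\end{proof}

Let $Q_k(E)$ be the smooth scheme of modules of length $k$ in $E$, with no condition on eigenvalues, and let $Q(E)=\bigsqcup_kQ_k(E)$. As before, $Q_k(E)$ is open in a smooth projective scheme $\overline Q_k(E)$, and its tangent bundle is equivalent to $\hom(\tau,E)$ in $K$-theory.

Write $E[z]$ for $E\otimes R[z]$, and $E\langle z\rangle$ for its localization at the monic polynomials. A point of $Q(E)$ is a submodule of $E\langle z\rangle/E[z]$, and we identify it with its preimage $\cE\subset E\langle z\rangle$. Thus $Q(E)$ classifies injections $E[z]\to\cE$ of vector bundles on $\A^1_R$ whose cokernel is finite projective over $R$. We call $\cE$ a \emph{lattice}, and put $I(\cE)=E\langle z\rangle/\cE$. For a module $M$ of length $k$, the group
$$\hom_z(M,I(\cE))\cong M^*\otimes_{R[z]}\cE$$
of $R[z]$-linear maps is a projective $R$-module of rank $k(n+m)$, compatible with base change. It equals $\hom(M,E)$ when $\cE=E[z]$.

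\begin{defn}
We define presheaves of lattices
$$\cG(E)=\bigcup_Nz^NQ(E),\qquad\cG^+=\bigcup_N\diag(1_V,z^N1_W)\,Q(E)\subset\cG(E).$$
The group $\Lambda(E)$ acts on $\cG(E)$, and $\Lambda(W)$ preserves $\cG^+$. Let $\cF$ be the homotopy orbits $\cG^+_{h\Lambda(W)}$.
\end{defn}

Unlike the usual affine Grassmannian, $\cG(E)$ is presented as a union of smooth schemes. The first half of the next lemma is a variant of Bachmann's theorem \cite{Bachmann}.

\begin{lem}\label{model}
The map $\Lambda(E)\to\cG(E)$ given by $g\mapsto gE[z]$ is a motivic equivalence. The inclusion $\cG^+\to\cG(E)$ is a stable equivalence.
\end{lem}

\begin{proof}
Let $\cB$ be the stack of vector bundles on $\PP^1$ whose fiber at $\infty$ is identified with $E$. Gluing a lattice to the trivial bundle near $\infty$ gives a map $\cG(E)\to\cB$. The fiber of $z^NQ(E)$ over $\cE\in\cB$ consists of the maps $E\otimes\mathcal O(-N\cdot0)\to\cE$ that are the identity at $\infty$. Such a map exists precisely over the open substack where $H^1(\cE(N-1))$ vanishes on fibers, and there these maps form a torsor under a vector bundle. These open substacks exhaust $\cB$. So $\cG(E)\to\cB$ is a motivic equivalence.

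By (a), an object of $\cB(R)$ is trivial on $\PP^1-0$. It is then trivial at $z=1$, and so also on $\PP^1-\infty$. Hence $\cB$ is the homotopy double quotient $\Lambda^-\backslash\Lambda(E)/\Lambda^+$. Here $\Lambda^+$ consists of the invertible matrices over $R[z]$ with $g(1)=1$. The group $\Lambda^-$ consists of those over $R[z^{-1}]$ with $g(\infty)=1$, and acts through $\Lambda(E)/\Lambda^+=\GL(E[z^{\pm1}])/\GL(E[z])$. Both groups are $\A^1$-contractible, by rescaling $z-1$ and $z^{-1}$. So $\Lambda(E)\to\cB$ is a motivic equivalence, and the first claim follows.

Consider the self-maps of $Q(E)$ that multiply one coordinate of $E$ by $z^{-1}$. They are conjugate under products of elementary matrices, so they are all $\A^1$-homotopic to a single map $c$. On stable homotopy groups, $\cG^+$ is obtained from $Q(E)$ by inverting $c^m$, and $\cG(E)$ by inverting $c^{n+m}$. These localizations agree because $m>0$.
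\end{proof}

Passing to homotopy orbits, we obtain stable equivalences
\begin{equation}\label{zigzag}
\cF\longrightarrow\cG(E)_{h\Lambda(W)}\longleftarrow\Lambda(W)\backslash\Lambda(E)\cong\Lambda(E)/\Lambda(W).
\end{equation}
The backward arrow is moreover a motivic equivalence.

\section{The Algebraic Filtration by Zeros}

Every $\cE\in\cG^+$ contains $V[z]$. For $\cV\in Q_k(V)$, with $M=\cV/V[z]$, we therefore have a tautological element
$$\sigma(\cE,\cV)\in\xi_{(\cE,\cV)}=\hom_z(M,I(\cE)),$$
which vanishes exactly when $\cV\subseteq\cE$. The bundle $\xi$ and its section $\sigma$ are $\Lambda(W)$-equivariant, so they descend to $\cF\times Q_k(V)$.

Let $Z_k$ be the zero scheme of $\sigma$. Over $Q_d(E)$ it is the scheme of $T$-invariant rank $k$ subbundles of $\cE/E[z]$ that are killed by the $W$-component $e_W$ of $e$. This is closed in a Grassmann bundle, so it is proper over $Q_d(E)$. The same holds over the other terms of the union defining $\cG^+$.

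Let $\cG_k\subset\cG^+$ be the open complement of the image of $Z_{k+1}$, and put $\cF_k=(\cG_k)_{h\Lambda(W)}$. These exhaust $\cF$. In this chapter we write $\Theta_k=Q_k(V)^{\hom(\tau,W)}$.

Let $\widetilde N$ be the vector bundle over $Q_k(V)\times\cG(W)$ with fiber $\hom_z(M,I(\cW))$ at $(\cV,\cW)$. It maps $\Lambda(W)$-equivariantly to $\cG_k$, by sending $x$ to the lattice
$$\cE_x=\{(v,w)\in\cV\oplus W\langle z\rangle\mid w\equiv x(v)\bmod\cW\}.$$
Note that $(\cE_x\cap V\langle z\rangle)/V[z]=\ker x$. The restriction of $\widetilde N$ to $\cW=W[z]$ is the bundle $N=\hom(\tau,W)$ over $Q_k(V)$.

\begin{lem}\label{alggraded}
The induced map $\Theta_k=N/(N-0)\to\cF_k/\cF_{k-1}$ is a stable equivalence.
\end{lem}

\begin{proof}
We first work over $U=\cG_k\cap Q_d(E)$ with $d\ge k$. Put $L=\cE/E[z]$, and let $Y$ be the part of $Z_k$ over $U$. At a point of $Y$, the map $(e_WT^j)_{j<d}$ is fiberwise injective on $L/M$, so $M$ is its kernel on $L$. Thus $Y\to U$ is a proper monomorphism, hence a closed immersion. Its complement is $\cG_{k-1}\cap Q_d(E)$.

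Moreover $(L/M,T,e_W)$ is a point $\cW$ of $Q_{d-k}(W)$, and $L/M$ is the graph of an arbitrary element of $\hom_z(\cW/W[z],I(\cV))$. So $Y$ is a vector bundle of rank $(d-k)n$ over $Q_k(V)\times Q_{d-k}(W)$. In particular it is smooth, of codimension $km$ in $U$.

The part of $\widetilde N$ over $Q_k(V)\times Q_{d-k}(W)$ maps to $U$. The scheme-theoretic preimage of $Y$ is its zero section, which also has codimension $km$, so the map is transverse to $Y$. This preimage maps isomorphically onto the zero section of $Y$. By homotopy purity and passage to the union, we get an equivariant motivic equivalence
$$\widetilde N/(\widetilde N-0)\to\cG_k/\cG_{k-1}.$$

By Lemma \ref{model}, the map $\Lambda(W)\to\cG(W)$ is a motivic equivalence. The pullback of $\widetilde N$ along it is $\Lambda(W)\times N$. By (c), the equivariant map $\Lambda(W)_+\wedge N/(N-0)\to\cG_k/\cG_{k-1}$ is therefore a stable equivalence. Now take homotopy orbits.
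\end{proof}

\begin{prop}\label{algmaps}
There is a map $j_k\colon\Sigma^\infty_+\cF\to\Theta_k$ whose restriction to $\cF_k$ factors through a stable equivalence $\cF_k/\cF_{k-1}\to\Theta_k$.
\end{prop}

\begin{proof}
Write $Q=Q_k(V)$, $\overline Q=\overline Q_k(V)$ and $Z=Z_k$, and let $\cT$ be the tangent bundle of $\overline Q$.

The bundle $\xi$ is defined on all of $\cG(E)_{h\Lambda(W)}\times Q$. Over $(\Lambda(W)\backslash\Lambda(E))\times Q$, the isomorphism $g\colon E[z]\to gE[z]$ identifies it with $\hom(\tau,E)$. Now $K$-theory is a motivic space, and the backward arrow in \eqref{zigzag} is a motivic equivalence. So $\xi\simeq\hom(\tau,E)$ in the $K$-theory of $\cG(E)_{h\Lambda(W)}\times Q$. We may therefore fix an equivalence $\xi-\cT\simeq\hom(\tau,W)$ over $\cF\times Q$.

By (d) we have a unit map $S^0\to\overline Q^{-\cT}$. Define $j_k$ to be the composite
\begin{align*}
\cF_+\to(\cF\times\overline Q)^{-\cT}
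&\to\frac{(\cF\times\overline Q)^{-\cT}}{(\cF\times\overline Q-Z)^{-\cT}}
\xleftarrow{\ \simeq\ }\frac{(\cF\times Q)^{-\cT}}{(\cF\times Q-Z)^{-\cT}}\\
&\xrightarrow{\ \sigma\ }(\cF\times Q)^{\xi-\cT}\simeq\cF_+\wedge\Theta_k\to\Theta_k.
\end{align*}
For each smooth affine scheme $X$ over $\cF$, properness shows that $Z$ pulls back to a closed subscheme of $X\times\overline Q$ contained in $X\times Q$. The backward arrow is a colimit of the resulting Zariski excision maps, so it is an equivalence. The map $\sigma$ is induced by the section, viewed as a map of pairs into $(\xi,\xi-0)$. Since $Z$ is empty over $\cF_{k-1}$, the restriction of $j_k$ to $\cF_k$ factors through $\cF_k/\cF_{k-1}$.

By Lemma \ref{alggraded}, it remains to check that we get an equivalence after pulling back along $N\to\cF_k$. Over $N$, the zero scheme consists of the $((M,x),M')$ with $M'=M$ and $x=0$. It projects isomorphically onto $Q$, and also onto the zero section $i\colon Q\to N$.

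Let $\pi\colon N\times\overline Q\to N$ be the projection and $\tilde\imath$ the inclusion of the zero scheme. By (d), the first line of the composite comes from the canonical map $i_*1\to\pi_*\tilde\imath_*1$ in $\SH(N)$. This is an equivalence because $\pi\tilde\imath=i$.

The zero scheme is smooth of codimension $k(n+m)$, which is the rank of $\xi$, so $\sigma$ is transverse to zero. By purity, the second line of the composite is a map of Thom spectra over the projection from the zero scheme to $Q$. As this projection is an isomorphism, the second line is an equivalence too.
\end{proof}

\chapter{The Main Splitting Theorems}

\section{The Splitting for Compact Lie Groups}

We now assemble the results of Chapter 3.

\begin{thm}\label{based}
Let $G$ be a compact Lie group with a homomorphism to $\ZZ/2$, acting on the circle by complex conjugation. Let $G$ act on finite dimensional Hermitian spaces $V$ and $W$ by isometries, linear or conjugate linear according to this homomorphism. Then the following hold in genuine $G$-spectra.
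\begin{enumerate}
\item Each inclusion $S^{k-1}(V;W)\subset S^k(V;W)$ is stably split, and
$$\Sigma^\infty_+S^k(V;W)\simeq\bigvee_{i=0}^k\Sigma^\infty S_i(V)^{\hom(\tau,W)}.$$
\item There is an equivalence
$$\Sigma^\infty_+\Omega\U(V;W)\simeq\bigvee_{k\ge0}\Sigma^\infty S_k(V)^{\hom(\tau,W)}.$$
\end{enumerate}
\end{thm}

\begin{thm}\label{free}
Let $G$, $\rho$, $V$ and $W$ be as in Chapter 2, with $\rho(G)$ finite. Then there is an equivalence of genuine $G$-spectra
$$\Sigma^\infty_+L\U(V;W)\simeq\bigvee_{k\ge0}\Sigma^\infty Q_k(V,\CC^\times)^{\hom(\tau,W)}.$$
\end{thm}

\begin{proof}[Proof of both theorems]
Part 1 of Theorem \ref{based} follows from Proposition \ref{MR} and Lemmas \ref{summands} and \ref{criterion}. For the remaining statements, take $p=1$ and $p=0$ respectively. By Lemmas \ref{summands} and \ref{telescope}, it suffices to show that the telescope of $u$ on $P_+$ is stably $\bigvee_k\Theta_k$.

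Put $k_t=t(rn+1)$. Multiplication by $u$ raises filtration by $rn$, while $k_t$ grows faster. So the telescope is equivalent to that of
$$F_{k_0}\xrightarrow uF_{k_1}\xrightarrow uF_{k_2}\xrightarrow u\cdots.$$
By Corollary \ref{retraction}, the map $u\colon(F_{k_t})_+\to(F_{k_{t+1}})_+$ becomes a stable equivalence after composition with $j_{\le k_t}$. It is therefore split injective, and its cofiber is the fiber of $j_{\le k_t}$ on $(F_{k_{t+1}})_+$. By Proposition \ref{graded}, this fiber is the wedge of the $\Theta_i$ with $k_t<i\le k_{t+1}$. Since $(F_0)_+\simeq\Theta_0$, each $\Theta_i$ occurs exactly once in the telescope.
\end{proof}

When $W$ is large enough, no telescope is needed.

\begin{prop}\label{exhaust}
Suppose that $\rho(G)$ is finite, and that $V$ embeds in a sum of copies of $W$ as a representation of $\ker\rho$. Then the map from $P$ to the based loop space (if $p=1$) or the free loop space (if $p=0$) is a stable $G$-equivalence. If $p=1$, so is the inclusion $\bigcup_kS^k(V;W)\to\Omega\U(V;W)$.
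\end{prop}

\begin{proof}
We may assume that $n>0$. Let $H\le G$ be closed, $H^+$ its subgroup of linear elements, and $H_0=H\cap\ker\rho$. The geometric fixed points $\Phi^H\Theta_k$ form the Thom spectrum over $Q_k^H$ of the bundle with fiber $\hom(M,W)^H$.

The group $H^+/H_0$ has order at most $r$ and permutes the eigenvalues of $T$ freely. So $M$ is induced from an $H_0$-subrepresentation $M_1$ of dimension at least $k/r$. The maps $eT^j$ embed $M_1$ in $V^k$. Each irreducible summand of $M_1$ therefore has dimension at most $n$ and occurs in $W$. It follows that
$$\dim_{\mathbb R}\hom(M,W)^H\ge\dim_\CC\hom_{H^+}(M,W)=\dim_\CC\hom_{H_0}(M_1,W)\ge k/(rn).$$

Hence, after applying $\Phi^H$, the inclusion $(F_k)_+\to P_+$ and the map $j_{\le k}$ on $P_+$ become arbitrarily highly connected as $k$ grows. Corollary \ref{retraction} now shows that $\Phi^Hu$ is an equivalence for every $H$, and Lemma \ref{telescope} gives the first claim. The second follows from Propositions \ref{graded} and \ref{MR}.
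\end{proof}

For $G=\ZZ/2$ acting by conjugation, the hypothesis holds whenever $W\ne0$. This is the case treated in \cite{Tynan}. Since Proposition \ref{graded} does not require $\rho(G)$ to be finite, we also get a statement about all rotations.

\begin{cor}\label{rotation}
Let $\rho$ be arbitrary, and suppose that $V$ embeds in a sum of copies of $W$ as a representation of $\ker\rho$. Then there is a map of $G$-spectra
$$\bigvee_{k\ge0}\Sigma^\infty Q_k(V,\CC^\times)^{\hom(\tau,W)}\simeq\Sigma^\infty_+P\longrightarrow\Sigma^\infty_+L\U(V;W)$$
that is an $H$-equivalence for every closed subgroup $H$ with $\rho(H)$ finite.
\end{cor}

In particular, for $W\ne0$ we obtain a stable splitting of the homotopy orbits $L\U(V;W)_{hS^1}$ of loop rotation. If $V=\CC$, then $Q_k(V,\CC^\times)$ is the space of monic polynomials of degree $k$ with nonzero constant term. For $k>0$ the summand is then $S^1_+\wedge_{\ZZ/k}(S^W)^{\wedge k}$, as in \cite{CC}.

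\section{Real and Quaternionic Fixed Points}

For a based pair $(X,A)$, let $\Omega(X,A)$ be the space of paths in $X$ from the base point to $A$. Suppose that $V$ and $W$ carry conjugate linear isometries $J$, with $J^2=1$ on both or $J^2=-1$ on both. Then $\U(V;W)^J$ is a real or a quaternionic Stiefel manifold. The centralizer $C$ of $J$ in $\U(V)\times\U(W)$ is a product of two orthogonal groups or of two symplectic groups.

\begin{cor}
For all such $V$ and $W$, there is an equivalence of genuine $C$-spectra
$$\Sigma^\infty_+\Omega\bigl(\U(V;W),\U(V;W)^J\bigr)\simeq\bigvee_{k\ge0}\Sigma^\infty\bigl(S_k(V)^J\bigr)^{\hom(\tau,W)^J}.$$
\end{cor}

\begin{proof}
Apply Theorem \ref{based} to $G=C\times\langle J\rangle$, and take geometric fixed points for $\langle J\rangle$. A fixed loop is determined by its restriction to the upper half circle, which is an arbitrary path from $\iota$ to a fixed point.
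\end{proof}

Forgetting $C$, the case $J^2=1$, $W\ne0$ is the fixed point splitting of \cite{Tynan}. When $J^2=-1$, only even $k$ contribute.

\section{The Motivic Splitting}

\begin{thm}\label{motivic}
Let $V$ and $W\ne0$ be free modules of finite rank over $\Bbbk$. Suppose that $\Bbbk$ is a perfect field, or that $\Bbbk=\ZZ$ and $W$ has rank one. Then in $\SH(\Bbbk)$ we have
$$\Sigma^\infty_+\Omega_\Gm\bigl(\GL(V\oplus W)/\GL(W)\bigr)\simeq\bigvee_{k\ge0}\Sigma^\infty Q_k(V)^{\hom(\tau,W)}.$$
In particular, $\Sigma^\infty_+\Omega_\Gm\SL_{n+1}\simeq\bigvee_{k\ge0}\Sigma^\infty Q_k(\ZZ^n)^{\tau^*}$ in $\SH(\ZZ)$.
\end{thm}

\begin{proof}
By Lemma \ref{algloops} and \eqref{zigzag}, the left side is $\Sigma^\infty_+\cF$. Proposition \ref{algmaps} verifies the hypothesis of Lemma \ref{criterion} for the filtration by the $\cF_k$.
\end{proof}

For example, when $V$ has rank one we have $Q_k(V)=\A^k$. The theorem then says that $\Omega_\Gm(\A^{m+1}-0)_+$ is stably the wedge of the spheres $S^{2km,km}$, $k\geq0$.

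\chapter{Future Questions}

We have not proved Theorem \ref{motivic} over $\ZZ$ when $W$ has rank greater than one. Our argument does split $\Lambda(E)/\Lambda(W)$ over $\ZZ$ for all $W\neq0$. The only missing point is the connectedness of $\Omega_\Gm\St$, which is used in Lemma \ref{algloops}.

We make no claim that these splittings are multiplicative. Hahn and Yuan \cite{HY} show that $\Omega\SU_n$ has an $A_\infty$ splitting. The proof of Lemma \ref{triangular} contains a product formula for the $j_k$, and it would be interesting to know whether a coherent version of it extends their theorem to Stiefel manifolds.

Finally, our method requires the conjugate linear symmetries to reverse the circle, so it says nothing about ordinary loops on real Stiefel manifolds. No direct analogue should be expected there, since each component of $\Omega\SO_5$ is equivalent to $\Omega\Sp_2$, which is stably indecomposable \cite{Iriye}. One may ask exactly which real Stiefel manifolds have loop spaces that split stably into finite complexes.

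\end{document}
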